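\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\poly}{poly}

\title{Deterministic Sparse Fourier Transform with an $\ell_\infty$ Guarantee:\\ Fewer Samples in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic algorithms that read a fixed set of entries of $x\in\CC^n$ and estimate every coordinate of its Discrete Fourier Transform $\wh x$ to within $\|\wh x_{-k}\|_1/k$. For $n$ a power of two and a polynomially bounded signal-to-noise ratio, Li and Nakos (ICALP 2020) achieved this with $O(k^2\log n)$ samples in super-linear time, and with $O(k^2\log^2 n)$ samples in sublinear time. We obtain the following bounds, for every length $n$.
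\begin{enumerate}
\item $O(k^2\log n)$ samples and time $k^2\log^{O(1)}n$, for every $k$.
\item $O(k^2)$ samples and time $O(k^{2+\eta})$ when $k\ge n^{\alpha}$, for any fixed $\alpha,\eta>0$. For $k\le\sqrt n$ this number of samples is optimal, even among arbitrary linear measurements.
\item $O(k^2(\log n/\log k)^2)$ samples and time $O(n\log^2 n)$, for every $k\ge2$.
\end{enumerate}
All sample sets are constructed deterministically in polynomial time. The signal-to-noise assumption is used only for the running times above. The same sets recover every vector, and in the first two cases they do so in $\poly(k,\log n)$ time.
\end{abstract}

\section{Introduction}

A Sparse Fourier Transform approximates the $k$ largest Fourier coefficients of a signal of length $n$ from a small number of its entries. Randomized algorithms, which succeed on each fixed signal with good probability, do this with $O(k\log n)$ samples and $k\log^{O(1)}n$ time~\cite{HIKP12,Kap17}; see~\cite{CL26} for recent work in higher dimensions. A deterministic algorithm must use one sample set for all signals. Its error then cannot be controlled by the $\ell_2$ norm of the remaining coefficients unless it reads $\Omega(n)$ entries~\cite{CDD09}, so the $\ell_1$ norm is used instead. We consider the version that controls each coefficient separately. Below, $\wh x_{-k}$ is $\wh x$ with its $k$ largest coordinates set to zero.

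\begin{definition}[$\ell_\infty/\ell_1$ guarantee]
An estimate $\wh x'$ of $\wh x$ meets the $\ell_\infty/\ell_1$ guarantee with parameter $k$ if
\begin{equation}\label{eq:guarantee}
\|\wh x-\wh x'\|_\infty\le \frac1k\|\wh x_{-k}\|_1 .
\end{equation}
\end{definition}

Iwen~\cite{Iwe10} gave deterministic sublinear-time algorithms that hash frequencies modulo primes, assuming that the signal can be evaluated at arbitrary real points. Merhi, Zhang, Iwen and Christlieb~\cite{MZIC19} carried this over to discrete signals, using $O(k^2\log^{5.5}n/\log k)$ samples for the weaker $\ell_2/\ell_1$ guarantee. The work closest to ours, and to our knowledge the best previous result for~\eqref{eq:guarantee}, is due to Li and Nakos~\cite{LN20}. They gave one algorithm with $O(k^2\log n)$ samples and time $O(nk\log^2n)$, and another with $O(k^2\log^2n)$ samples and time $O(k^2\log^3n)$. Both assume that $n$ is a power of two and that the signal-to-noise ratio is polynomial. Neither reaches the known lower bound for large $k$, and the faster one pays a further logarithmic factor.

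\begin{question}
Does sublinear time require the additional samples? Can a deterministic Sparse Fourier Transform meet~\eqref{eq:guarantee} with the optimal number of samples?
\end{question}

\paragraph{Previous work with arbitrary linear measurements.}
When the measurements can be chosen freely, Nelson, Nguyen and Woodruff~\cite{NNW14} showed that
\begin{equation}\label{eq:nnw}
O\big(k^2\min\{\log n,\ (\log n/\log k)^2\}\big)
\end{equation}
of them suffice, with a super-linear decoder. Li and Nakos~\cite{LN18} obtained time $k^6\log^{O(1)}n$ with a randomly drawn matrix of $O(k^2\log n\log^*k)$ rows. In the other direction, Alon's rank bound~\cite{Alo09} implies that $\Omega(k^2\log n/\log k)$ measurements are needed when $5\le k\le\sqrt n$.

\paragraph{Our contribution.}
We show that $O(k^2\log n)$ samples allow decoding in time nearly linear in the number of samples. When $k$ is polynomial in $n$, we remove the last logarithm as well, which gives a sample-optimal algorithm with almost optimal running time. Finally, we show that Fourier samples attain~\eqref{eq:nnw} for all $n$ and $k$. We do not determine the optimal number of samples in the whole range. The gap that remains, a factor $O(\sqrt{\log n})$ at worst, is the one between~\eqref{eq:nnw} and Alon's bound.

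\section{Technical Results}

\subsection{Preliminaries}

Write $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$ and $\TT=\RR/\Z$, and let $\|\theta\|$ be the distance from $\theta$ to the nearest integer. Logarithms are to base $2$, and $n\ge2$. We normalize the transform by
\[
x_t=\sum_f \wh x_f\, e(ft/n),\qquad t\in\Z_n,
\]
where the \emph{frequencies} $f$ are the integers in $(-n/2,n/2]$. Other conventions differ by a scaling and a reflection, which do not affect~\eqref{eq:guarantee}. The restriction of $x$ to $S\subseteq\Z_n$ is $x_S$. For a number $R\ge2$, known to the algorithm, we say that $x$ has \emph{signal-to-noise ratio} (SNR) at most $R$ if
\[
\|\wh x\|_1\le R\,\|\wh x_{-k}\|_1 .
\]
The assumption of~\cite{LN20} implies this with $R=n^{O(1)}$.

Running times count exact operations on real numbers, including comparisons, rounding and elementary functions. In particular a DFT of any length $p$ costs $O(p\log p)$.

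\subsection{Our results}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
 & Samples & Run-time & Guarantee & Range\\ \hline
\cite{MZIC19} & $k^2\log^{5.5}n/\log k$ & $k^2\log^{5.5}n/\log k$ & $\ell_2/\ell_1$ & all $n$\\ \hline
\cite{LN20} & $k^2\log n$ & $nk\log^2n$ & $\ell_\infty/\ell_1$ & $n$ a power of $2$\\ \hline
\cite{LN20} & $k^2\log^2 n$ & $k^2\log^3n$ & $\ell_\infty/\ell_1$ & $n$ a power of $2$\\ \hline
Theorem~\ref{thm:main} & $k^2\log n$ & $k^2\log^{O(1)}n$ & $\ell_\infty/\ell_1$ & all $n$\\ \hline
Theorem~\ref{thm:optimal} & $k^2$ & $k^{2+\eta}$ & $\ell_\infty/\ell_1$ & all $n$, $k\ge n^\alpha$\\ \hline
Theorem~\ref{thm:katz} & $k^2(\log n/\log k)^2$ & $n\log^2n$ & $\ell_\infty/\ell_1$ & all $n$\\ \hline
\end{tabular}
\caption{Deterministic Sparse Fourier Transforms, with constant factors omitted. Running times are for polynomially bounded SNR.}
\end{table}

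\begin{theorem}[Sublinear time with $O(k^2\log n)$ samples, Section~\ref{sec:main}]\label{thm:main}
For all $1\le k\le n$ there is a set $S\subseteq\Z_n$ of size $O(k^2\log n)$, computable deterministically in $\poly(n)$ time, with the following property. From $x_S$ one can deterministically compute a $3k$-sparse vector $\wh x'$ satisfying~\eqref{eq:guarantee}
\begin{enumerate}
\item[(a)] in time $k^2\log^{O(1)}(nR)$, for every $x$ of SNR at most $R$;
\item[(b)] in time $k^4\log^{O(1)}n$, for every $x\in\CC^n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimal samples for polynomial sparsity, Section~\ref{sec:optimal}]\label{thm:optimal}
Fix $\alpha,\eta>0$. For all $n^\alpha\le k\le n$ there is a set $S\subseteq\Z_n$ of size $O(k^2)$, computable deterministically in $O(k^2)$ time, with the following property. From $x_S$ one can deterministically compute a $3k$-sparse vector $\wh x'$ satisfying~\eqref{eq:guarantee}
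\begin{enumerate}
\item[(a)] in time $O(k^{2+\eta}\log^{O(1)}R)$, for every $x$ of SNR at most $R$;
\item[(b)] in time $O(k^{4+\eta})$, for every $x\in\CC^n$.
\end{enumerate}
The implied constants depend only on $\alpha$ and $\eta$.
\end{theorem}

\begin{theorem}[Sample sets from character sums, Section~\ref{sec:katz}]\label{thm:katz}
For all $2\le k\le n$ there is a set $S\subseteq\Z_n$ of size $O(k^2(\log n/\log k)^2)$, computable deterministically in $\poly(n)$ time, from which a $3k$-sparse vector satisfying~\eqref{eq:guarantee} can be computed deterministically. The time is $O(n\log n\log R)$ for $x$ of SNR at most $R$, and $\poly(n)$ for arbitrary $x$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:katz} together give~\eqref{eq:nnw}. The next statement is a standard consequence of~\cite{Alo09}, and shows that the sample bound in Theorem~\ref{thm:optimal} is tight.

\begin{proposition}[Lower bound, Section~\ref{sec:katz}]\label{prop:lower}
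Let $5\le k\le\sqrt n$. A deterministic algorithm that satisfies~\eqref{eq:guarantee} for every $x$ needs $\Omega(k^2\log n/\log k)$ linear measurements.
\end{proposition}

\begin{remark}
None of the algorithms needs an estimate of $\|\wh x_{-k}\|_1$. The constants are large and have not been optimized. In particular, the power of $\log n$ in the running time of Theorem~\ref{thm:main} is higher than the third power in~\cite{LN20}.
\end{remark}

If $k\ge\sqrt n$, all three theorems follow by reading the whole signal, applying the FFT and keeping the $3k$ largest coefficients. In their proofs we therefore assume $k<\sqrt n$, and we set
\[
\eps=\frac1{16k}.
\]

\section{Overview}

It suffices to estimate all coefficients to within $\eps\|\wh x\|_1$, since repeating this on the residual gives~\eqref{eq:guarantee} with no further samples. We call such a procedure a \emph{detector}.

\paragraph{Sublinear time (Theorem~\ref{thm:main}).}
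As in~\cite{LN20}, we hash the spectrum $O(k\log n)$ times using $O(k)$ samples each time, and we choose the hashings by conditional expectations so that any two frequencies rarely collide. In~\cite{LN20}, each repetition is then shifted $\log n$ times to read a whole frequency out of one bucket. We use only $O(1)$ shifts per repetition, so the frequency has to be assembled from many repetitions.

Linear interpolation turns $x$ into a function on $\TT$ whose Fourier coefficients have the same $\ell_1$ norm. This lets us hash modulo primes as in~\cite{Iwe10}, whatever $n$ is. It plays the role of the Gaussian convolution in~\cite{MZIC19}, at a cost of two samples per point. We give each prime $p$ about $\log p$ repetitions. They carry enough information to answer the question: given $f\bmod p$, what is $f\bmod p'$, for a constant number of other primes $p'$? The pairs $(p,p')$ form expanders, and a heavy frequency appears as a well-connected cluster of consistent answers.

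Two-layer hashing with expander links is due to Gilbert, Li, Porat and Strauss~\cite{GLPS17}. Decoding the links by clustering is due to Larsen, Nelson, Nguyen and Thorup~\cite{LNNT16}, and the two were combined in~\cite{LN18}. Those constructions use random, unrestricted measurements, and the uniform ones among them rely on expansion of all small sets of coordinates. Our primes have size only $O(k\log n)$, so we can afford to ask the question above for \emph{every} residue. We never need to bound the number of false answers. As a result the analysis uses only a condition on pairs of frequencies, which can be enforced deterministically.

\paragraph{Optimal samples (Theorem~\ref{thm:optimal}).}
When $k\ge n^\alpha$, a frequency is described by a constant number $L$ of digits modulo a prime $p\approx k^{1/r}$. Sampling $x$ on a generalized arithmetic progression and applying a window produces a signal on $\F_p^L$. Its spectrum has no larger $\ell_1$ norm, and a heavy frequency of $x$ stays heavy, up to a constant, at its digit vector. Over $\F_p^L$ we can use Reed--Solomon hashing~\cite{DeV07,NNW14}, which has no logarithmic overhead. We hash by $r$ evaluations at once. Fixing $r-1$ of them leaves a list-decoding problem of size $p^{O(1)}=k^{O(1/r)}$, which Sudan's algorithm~\cite{Sud97} solves.

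\paragraph{Character sums (Theorem~\ref{thm:katz}).}
Katz's estimate~\cite{Kat89} is known to give incoherent partial Fourier matrices for special lengths~\cite{BDFKK11,XX15}. Linear interpolation transfers a weighted form of this construction to every length.

\section{Technical Toolkit}

\subsection{Detectors}

\begin{definition}[Detector]\label{def:detector}
A detector with tolerance $\kappa\in(0,1]$ and time $T$ consists of a set $S\subseteq\Z_n$ with $|S|\le T$, a linear functional $\ell_f$ on $\CC^S$ for each frequency $f$, and a deterministic algorithm. On input $y\in\CC^S$, the algorithm returns in time $T$ a list $\Lambda$ of frequencies and the values $\ell_f(y)$ for $f\in\Lambda$. Any other single value $\ell_f(y)$ must also be computable in time $T$. Whenever $\|\wh x\|_1\le\rho$ and $\|y-x_S\|_\infty\le\kappa\rho$, we require that
\begin{enumerate}
\item[(i)] $|\ell_f(y)-\wh x_f|\le\eps\rho$ for every $f$;
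\item[(ii)] $\Lambda$ contains every $f$ with $|\wh x_f|>\eps\rho$.
\end{enumerate}
The algorithm is not given $\rho$.
\end{definition}

To \emph{evaluate $\wh z$ with precision $\xi$} means to compute each entry of $z_S$ to within $\xi\|\wh z\|_1$, where $z$ is the signal with spectrum $\wh z$.

\begin{lemma}[From detection to recovery, Appendix~\ref{sec:reduction}]\label{lem:reduction}
Given a detector and $x_S$, a $3k$-sparse vector satisfying~\eqref{eq:guarantee} can be found
\begin{enumerate}
\item[(a)] if $x$ has SNR at most $R$, in $O(\log R)$ rounds, each consisting of one call to the detector, one selection of largest entries, and one evaluation of a $k$-sparse spectrum with precision $\kappa/(4R)$;
\item[(b)] for every $x$, in time $O(k^2T+k^4)$.
\end{enumerate}
\end{lemma}

\subsection{Interpolation}

Let $\Phi(s)=(\sin(\pi s)/(\pi s))^2$ be the Fourier transform of the tent function $\max\{1-|\cdot|,0\}$. For real $s$ and $A\ge1$,
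\begin{equation}\label{eq:Phi}
\sum_{j\in\Z}\Phi(s+j)=1,\qquad
\sum_{j:\,|s+j|\ge A}\Phi(s+j)\le\frac1A,\qquad
\Phi(s)\ge\frac25\ \text{ if }|s|\le\frac12 .
\end{equation}
The first relation is Poisson summation, and the second follows from $\Phi(s)\le(\pi s)^{-2}$.

\begin{lemma}\label{lem:interp}
For $\theta\in\TT$ write $n\theta=t+\tau$ with $t\in\Z_n$ and $0\le\tau<1$, and put $\tilde x(\theta)=(1-\tau)x_t+\tau x_{t+1}$. Then
\[
\tilde x(\theta)=\sum_{g\in\Z}c_g\,e(g\theta),\qquad c_g=\wh x_{g\bmod n}\,\Phi(g/n).
\]
In particular $\sum_g|c_g|=\|\wh x\|_1$, and $\sum_{|g|\ge An}|c_g|\le\|\wh x\|_1/A$ for $A\ge1$.
\end{lemma}
\begin{proof}
We have $\tilde x(\theta)=\sum_{t\in\Z}x_t\max\{1-|n\theta-t|,0\}$. Its $g$-th Fourier coefficient is therefore $n^{-1}\Phi(g/n)\sum_{t\in\Z_n}x_te(-gt/n)=c_g$. The two bounds follow from~\eqref{eq:Phi}. Since $\tilde x$ is continuous and the series converges absolutely, they agree everywhere.
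\end{proof}

\subsection{Derandomization}

We use the method of conditional expectations, as in~\cite{PR08,LN20}, in the following form.

\begin{lemma}\label{lem:greedy}
Let $I,U_1,\dots,U_d$ be finite nonempty sets. For $i\in I$ and $s\le d$ let $\varphi_{i,s}:U_s\to[0,1]$ have average at most $\mu$. With $O(|I|\sum_s|U_s|)$ operations and function evaluations, one can find $u_s\in U_s$ such that
\[
\sum_{s=1}^d\varphi_{i,s}(u_s)\le d\log(1+\mu)+\log|I|\qquad\text{for all }i\in I.
\]
\end{lemma}
\begin{proof}
Choose $u_1,u_2,\dots$ in turn, where $u_s$ minimizes $E_s=\sum_i\prod_{s'\le s}(1+\varphi_{i,s'}(u_{s'}))$. Averaging over $u_s$ shows that $E_s\le(1+\mu)E_{s-1}$, so $E_d\le|I|(1+\mu)^d$. Now use $2^\varphi\le1+\varphi$ for $\varphi\in[0,1]$.
\end{proof}

\subsection{Decoding phases and residues}

\begin{lemma}[Digits]\label{lem:digits}
Let $Q\ge2$ and $J\ge1$ be integers and let $\gamma\in\TT$. Given $\theta_0,\dots,\theta_{J-1}$ with $\|\theta_j-Q^j\gamma\|\le1/(4Q)$, one can compute $\gamma$ to within $1/(4Q^J)$ in time $O(J)$.
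\end{lemma}
\begin{proof}
For $j=J-1,\dots,0$ we find a point $\gamma_j$ within $1/(4Q^{J-j})$ of $Q^j\gamma$, starting with $\gamma_{J-1}=\theta_{J-1}$. The $Q$ solutions of $Q\gamma_j=\gamma_{j+1}$ are spaced $1/Q$ apart. One of them is within $1/(4Q^{J-j})\le1/(8Q)$ of $Q^j\gamma$. It is within $3/(8Q)$ of $\theta_j$, so it is the solution nearest to $\theta_j$.
\end{proof}

The next lemma allows a constant fraction of the phases to be arbitrary.

\begin{lemma}[Phase code]\label{lem:phase}
There is an absolute constant $\delta_1>0$ with the following property. For every integer $P\ge2$ one can compute, in time $O(P)$, a table and integers $v_1,\dots,v_w$ with $\log P\le w=O(\log P)$. Given $\theta_1,\dots,\theta_w$ such that $\|\theta_r-v_r\gamma\|\le1/100$ for all but at most $\delta_1w$ indices $r$, one can use the table to find $\gamma\in\TT$ to within $1/(8P)$ in time $O(w)$.
\end{lemma}
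\begin{proof}
Let $J$ be an absolute constant, fixed below, and put $Q=\lceil(2P)^{1/J}\rceil$ and $V=32Q$. Let $\Gamma\subset\TT$ be the set of multiples of $1/(100V)$.

We first build a code that locates $\gamma$ to within $1/(4Q)$. If $\|\beta\|\ge1/(8Q)$, then $|\sum_{v=1}^Ve(v\beta)|\le4Q=V/8$, so $\cos^2(\pi v\beta)$ has average at most $9/16$ over $v\le V$. Put $w_0=\lceil10\log|\Gamma|\rceil$. Since $\log(25/16)+1/10<3/4$, Lemma~\ref{lem:greedy} gives $v_1,\dots,v_{w_0}\in\{1,\dots,V\}$ with
\begin{equation}\label{eq:phase}
\frac1{w_0}\sum_{r\le w_0}\cos^2(\pi v_r\beta)<\frac34\qquad\text{for all }\beta\in\Gamma\text{ with }\|\beta\|\ge\frac1{8Q}.
\end{equation}
To decode, round each $\theta_r$ to the nearest multiple $\theta_r'$ of $1/100$. Return the first $\gamma'\in\Gamma$ such that $\|\theta'_r-v_r\gamma'\|\le1/50$ for at least $95\%$ of the indices, or $0$ if there is none.

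Suppose that at least $95\%$ of the $\theta_r$ are within $1/100$ of $v_r\gamma$. Then the point $\gamma_0\in\Gamma$ nearest to $\gamma$ passes the test, because $1/200+1/100+1/200=1/50$. Hence the returned point satisfies $\|v_r(\gamma'-\gamma_0)\|\le1/25$ for at least $90\%$ of the indices. As $0.9\cos^2(\pi/25)>3/4$, inequality~\eqref{eq:phase} forces $\|\gamma'-\gamma_0\|<1/(8Q)$. Thus $\|\gamma'-\gamma\|\le1/(4Q)$.

There are $100^{w_0}$ rounded inputs. Constructing the code and tabulating its decoder therefore takes time $O(Q^b)$ for an absolute constant $b$. Taking $J\ge b$ makes this $O(P)$.

The full code consists of the $w=Jw_0$ integers $Q^jv_r$ with $0\le j<J$ and $r\le w_0$. Set $\delta_1=1/(20J)$. Each of the $J$ blocks then has at most $w_0/20$ errors, so the table locates each $Q^j\gamma$ to within $1/(4Q)$. Lemma~\ref{lem:digits} gives $\gamma$ to within $1/(4Q^J)\le1/(8P)$.
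\end{proof}

We also need Chinese remaindering with errors~\cite{Man76,GRS00}, and include the short proof.

\begin{lemma}\label{lem:crt}
Let $p_1,\dots,p_m$ be distinct primes in $[P,2P]$, where $P\ge8$ and $P^{m/3}>n$. Given residues $a_i\in\Z_{p_i}$, one can list $O(m\log P)$ frequencies in time $(m\log P)^{O(1)}$, including every $f$ with $f\equiv a_i\pmod{p_i}$ for all but at most $m/4$ indices $i$.
\end{lemma}
\begin{proof}
Let $\Pi=\prod_ip_i$, and let $a\in[0,\Pi)$ be the integer with the given residues. Let $E$ be the product of the primes at which $f$ and $a$ disagree. Then $(a-f)/\Pi=h/E$ for an integer $h$. Moreover $nE^2\le n(2P)^{m/2}\le nP^{2m/3}<\Pi$, so $|a/\Pi-h/E|=|f|/\Pi<1/(2E^2)$. By Legendre's theorem, $h/E$ is a convergent of the continued fraction of $a/\Pi$. For each of the $O(\log\Pi)$ convergents $h/E$, list $a-\Pi h/E$ if it is a frequency.
\end{proof}

\section{Sublinear-Time Algorithm}\label{sec:main}

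This section proves Theorem~\ref{thm:main}. We begin with the combinatorial part of the decoder.

\subsection{Linking along an expander}

For every perfect square $m\ge4$, a constant power of the Margulis--Gabber--Galil graph (see~\cite[Section~8]{HLW06}) gives an explicit symmetric stochastic $m\times m$ matrix $G$, with $O(1)$ nonzero entries per row, whose nontrivial eigenvalues are at most $1/100$ in absolute value. Write $G(X,X')=\sum_{i\in X,\,i'\in X'}G_{ii'}$. The expander mixing lemma states that
\begin{equation}\label{eq:mixing}
\Big|G(X,X')-\frac{|X||X'|}m\Big|\le\frac1{100}\sqrt{|X||X'|}.
\end{equation}
Call $i$ and $i'$ \emph{neighbours} if $G_{ii'}>0$.

Suppose that each vertex $i$ has a label set $\Sigma_i$, and that a map $\phi_{i,i'}:\Sigma_i\to\Sigma_{i'}$ is given for each ordered pair of neighbours. A vertex $i$ is \emph{correct} for a word $(a_1,\dots,a_m)\in\prod_i\Sigma_i$ if $\phi_{i,i'}(a_i)=a_{i'}$ for all neighbours $i'$ of $i$.

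The following lemma is a variant of cluster-preserving clustering~\cite{LNNT16}, from which we take the idea of repairing spectral cuts by local moves. We allow the pieces to overlap, which shortens the proof.

\begin{lemma}[Linking]\label{lem:link}
Let $\delta_2=10^{-8}$ and suppose $|\Sigma_i|\le2P$ for all $i$. In time $Pm^{O(1)}$ one can list $Pm^{O(1)}$ words with the following property. Every word that has at most $\delta_2m$ incorrect vertices differs from some listed word in at most $m/4$ positions.
\end{lemma}

\begin{proof}
Define a weighted graph $H$ on the \emph{nodes} $(i,a)$ with $a\in\Sigma_i$. The weight between $(i,a)$ and $(i',a')$ is $G_{ii'}$ if $\phi_{i,i'}(a)=a'$ and $\phi_{i',i}(a')=a$, and is zero otherwise. Each node has $O(1)$ edges, of total weight at most $1$.

For a node set $A$, the conductance of a cut $(X,A\setminus X)$ with $0<|X|\le|A|/2$ is $H(X,A\setminus X)/|X|$. We use the algorithmic form of Cheeger's inequality (see~\cite[Section~4]{HLW06}), after adding loops so that all weighted degrees within $A$ equal $1$. For fixed $h>0$, if some cut has conductance at most $h$, then a sweep over an approximate second eigenvector finds a cut of conductance at most $3\sqrt h$ in deterministic time $|A|^{O(1)}$.

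\emph{The algorithm.} For $D\subseteq A$, define $D^+$ in two stages. First add to $D$, simultaneously, all nodes of $A$ that have weight at least $1/4$ into $D$. Then, as long as some further node of $A$ has weight at least $0.6$ into the current set, add it. The procedure $\textsc{Split}(A)$ is as follows.
\begin{itemize}
\item If $|A|\le1.1m$, output one word. At position $i$ it has any label $a$ with $(i,a)\in A$, or an arbitrary label if there is none.
\item Otherwise compute the sweep cut $(X,A\setminus X)$, with $|X|\le|A|/2$. If its conductance is at most $1/300$, call $\textsc{Split}(X^+)$ and $\textsc{Split}((A\setminus X)^+)$.
\end{itemize}
We run $\textsc{Split}$ on the ball of radius $C\log m$ around each node of $H$, for a sufficiently large constant $C$.

\emph{Running time.} Let $\partial=H(X,A\setminus X)\le|X|/300$, and let $D$ be either side of the cut. The first stage adds at most $4\partial$ nodes, after which the boundary within $A$ has weight at most $5\partial$. Each addition in the second stage lowers that weight by at least $0.2$. Hence $|D^+|\le|D|+29\partial\le|D|+|X|/10$. The squared sizes of the two recursive inputs therefore sum to at most
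\[
(1.1|X|)^2+(|A|-0.9|X|)^2\le|A|^2-0.79|A||X|\le|A|^2-1 .
\]
By induction, $\textsc{Split}(A)$ makes at most $|A|^2$ calls in total. There are at most $2Pm$ balls, each with $m^{O(1)}$ nodes. This gives the bounds on the time and the list size.

\emph{The core of a word.} Fix a word $(a_i)$ whose set $Z_0$ of incorrect vertices has size at most $\delta_2m$. Start with $Z=Z_0$ and repeatedly add any vertex $i\notin Z$ with $G(\{i\},Z)>0.1$. Nothing is added if $Z_0$ is empty. If the size of $Z$ ever reached $2|Z_0|>0$, we would have $G(Z,Z)\ge0.1|Z|$, whereas~\eqref{eq:mixing} gives $G(Z,Z)\le(2\delta_2+0.01)|Z|$. So the process ends with $|Z|\le2\delta_2m$.

Let $W=\{(i,a_i):i\notin Z\}$. All vertices outside $Z$ are correct. Hence $H$ agrees with $G$ on $W$, and every node of $W$ has weight at least $0.9$ into $W$. An edge leaving $W$ must end at a node $(i,a_i)$ with $i\in Z$, so such edges have total weight at most $2\delta_2m$.

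If $X\subseteq W$ and $|X|\le m/2$, then~\eqref{eq:mixing} gives $H(X,W\setminus X)\ge(0.9-0.51)|X|$. Thus balls inside $W$ grow by a factor of at least $1.39$ per step until they have more than $m/2$ nodes. It follows that $W$ has diameter $O(\log m)$, so one of the initial balls contains $W$.

\emph{The core survives each split.} Suppose that $W\subseteq A$ and $|A|>1.1m$. Both $W$ and $A\setminus W$ have at least $0.1m$ nodes, so they form a cut of conductance at most $20\delta_2$. Since $3\sqrt{20\delta_2}<1/300$, the procedure makes its two recursive calls. One side $D$ of the cut has $|D\cap W|\ge0.49m$. We claim that $W\subseteq D^+$.

Let $U$ be the set of nodes of $W$ still missing after the first stage. By~\eqref{eq:mixing},
\[
0.49|U|-0.01\sqrt{|U|m}\le H(U,D\cap W)\le0.25|U|,
\]
so $|U|\le m/576$. Now let $U'=W\setminus D^+\subseteq U$. Each node of $U'$ has weight at least $0.9-0.6$ into $U'$. Thus $0.3|U'|\le H(U',U')\le(1/576+0.01)|U'|$, and $U'$ is empty.

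Consequently some call has $W\subseteq A$ and $|A|\le1.1m$. Its output can differ from $(a_i)$ only at a position that lies in $Z$ or carries a node of $A\setminus W$. There are at most $(0.1+4\delta_2)m\le m/4$ such positions.
\end{proof}

\subsection{Choosing the hash functions}

Set
\[
B=\Big\lceil\frac{1000}{\delta_1\delta_2\,\eps}\Big\rceil,\qquad N=Bn,\qquad P=\lceil C_1B\log N\rceil,
\]
and let $m$ be the least perfect square with $m\ge\max\{4,\ 6\log(2N)/\log P\}$. By Chebyshev's estimate, if the constant $C_1$ is large enough then $[P,2P]$ contains at least $Bm$ primes. Take $Bm$ of them and divide them into $B$ \emph{groups} of $m$ primes. Identify each group with the vertex set of $G$, so that each prime has $O(1)$ neighbours.

Let $v_1,\dots,v_w$ be the code of Lemma~\ref{lem:phase}. A \emph{repetition} is a pair $(p,r)$, where $p$ is one of the chosen primes and $1\le r\le w$. There are $d=Bmw$ repetitions, and
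\[
B=O(k),\qquad P=O(k\log n),\qquad 6\log(2N)\le mw=O(\log n).
\]
Our filter is the normalized Fej\'er kernel
\[
K(\theta)=\Big|\frac1B\sum_{j=0}^{B-1}e(j\theta)\Big|^2=\sum_{|j|<B}F_j\,e(j\theta),\qquad F_j=\frac{B-|j|}{B^2}.
\]
It takes values in $[0,1]$, and $K(0)=\sum_jF_j=1$.

\begin{lemma}\label{lem:hash}
In deterministic $\poly(n)$ time one can find multipliers $u_{p,r}\in\Z_p$ such that
\begin{equation}\label{eq:pairs}
\frac1d\sum_{p,r}K\Big(\frac{u_{p,r}\Delta}{p}\Big)\le\frac2B\qquad\text{for all integers }0<|\Delta|\le2N .
\end{equation}
\end{lemma}
\begin{proof}
Since $K$ is even, it suffices to treat $\Delta>0$. If $p\nmid\Delta$, the average of $K(u\Delta/p)$ over $u\in\Z_p$ is $F_0=1/B$, because $p\ge B$. Apply Lemma~\ref{lem:greedy} with $I=\{1,\dots,2N\}$, using this function when $p\nmid\Delta$ and the zero function otherwise. The repetitions with $p\nmid\Delta$ then contribute at most
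\[
d\log(1+1/B)+\log(2N)\le1.45\,mw+mw/6 .
\]
At most $\log(2N)/\log P\le m/6$ of the primes divide $\Delta$, and they contribute at most $mw/6$. The total is below $2mw=2d/B$.
\end{proof}

\subsection{Measurements}

For a repetition $(p,r)$ we use the shift $\beta=0$ and the shifts $\beta=v_r/p'$, where $p'$ ranges over the neighbours of $p$. For each shift and each $a\in\Z_p$ define the \emph{bucket}
\begin{equation}\label{eq:bucket}
Y_{p,r,\beta}(a)=\sum_{|j|<B}F_j\,\tilde x\Big(\frac{ju_{p,r}}p+\beta\Big)\,e\Big(-\frac{ju_{p,r}a}p\Big)
=\sum_{g\in\Z}c_g\,e(g\beta)\,K\Big(\frac{u_{p,r}(g-a)}p\Big).
\end{equation}
The second equality is Lemma~\ref{lem:interp}. Let $S$ consist of the two grid points used by each value of $\tilde x$ in~\eqref{eq:bucket}. Then
\[
|S|=O(dB)=O(k^2\log n).
\]
For fixed $p,r,\beta$, one DFT of length $p$ computes the buckets for all $a$.

Take $\kappa=1/B$. From now on the buckets are computed from a vector $y$ as in Definition~\ref{def:detector}. Each bucket is a linear combination of samples whose coefficients have absolute sum at most $1$, so this changes it by at most $\rho/B$.

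\begin{lemma}\label{lem:noise}
For every frequency $f$ there are numbers $\nu_{p,r}\ge0$, with average at most $4\rho/B$, such that for every repetition and each of its shifts,
\[
|Y_{p,r,\beta}(f\bmod p)-c_f\,e(f\beta)|\le\nu_{p,r}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:bucket} we may take $\nu_{p,r}=\rho/B+\sum_{g\ne f}|c_g|K(u_{p,r}(g-f)/p)$. The terms with $|g|<N$ contribute at most $2\rho/B$ on average, by~\eqref{eq:pairs}. Those with $|g|\ge N$ contribute at most $\rho/B$, by Lemma~\ref{lem:interp}.
\end{proof}

\subsection{Putting the pieces together}

Define
\[
\ell_f(y)=\frac1{\Phi(f/n)}\cdot\frac1d\sum_{p,r}Y_{p,r,0}(f\bmod p).
\]
Algorithm~\ref{alg:detect} computes the list. A phase that is undefined is set to $0$.

\begin{algorithm}[ht]
\caption{Detector for Theorem~\ref{thm:main}}\label{alg:detect}
\begin{algorithmic}
\State Compute all buckets from $y$.
\For{each prime $p$, each neighbour $p'$ of $p$, and each $a\in\Z_p$}
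  \State $\theta_r\gets\frac1{2\pi}\arg\big(Y_{p,r,v_r/p'}(a)/Y_{p,r,0}(a)\big)$ for $r=1,\dots,w$
  \State $\gamma\gets$ the output of the decoder of Lemma~\ref{lem:phase} on $(\theta_r)$
  \State $\phi_{p,p'}(a)\gets\operatorname{round}(p'\gamma)\bmod p'$
\EndFor
\For{each group}
  \State List words by Lemma~\ref{lem:link}, and turn each word into frequencies by Lemma~\ref{lem:crt}.
\EndFor
\State $\Lambda\gets$ the frequencies listed by at least $B/2$ groups
\State \Return $\Lambda$ and $(\ell_f(y))_{f\in\Lambda}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:detector1}
Algorithm~\ref{alg:detect} is a detector with tolerance $1/B$ and time $k^2\log^{O(1)}n$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:noise} and~\eqref{eq:Phi} give $|\ell_f(y)-\wh x_f|\le10\rho/B\le\eps\rho$, which is property~(i).

For property~(ii), let $|\wh x_f|>\eps\rho$, so that $|c_f|>2\eps\rho/5$. Call a repetition bad if $\nu_{p,r}>|c_f|/50$. Call a prime bad if more than $\delta_1w$ of its repetitions are bad, and a group bad if more than $\delta_2m$ of its primes are bad. By Markov's inequality, the fraction of bad repetitions is at most $500/(\eps B)\le\delta_1\delta_2/2$. Hence at most half of the groups are bad.

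Take $a=f\bmod p$ in a repetition that is not bad. By Lemma~\ref{lem:noise}, the argument of $Y_{p,r,\beta}(a)$ is within $\arcsin(1/50)$ of the argument of $c_fe(f\beta)$. Therefore
\[
\|\theta_r-v_rf/p'\|\le\frac{\arcsin(1/50)}{\pi}<\frac1{100}.
\]
If $p$ is not bad, Lemma~\ref{lem:phase} locates $f/p'$ in $\TT$ to within $1/(8P)<1/(2p')$. Thus $\phi_{p,p'}(f\bmod p)=f\bmod p'$ for every neighbour $p'$.

So in a group that is not bad, the word $(f\bmod p)_p$ has at most $\delta_2m$ incorrect vertices. Lemma~\ref{lem:link} lists a word within distance $m/4$ of it. Since $P^{m/3}\ge(2N)^2>n$, Lemma~\ref{lem:crt} then lists $f$. Hence $f\in\Lambda$.

The buckets take time $O(dP\log P)$ and the maps $\phi$ take time $O(dP)$. Each group takes time $P\log^{O(1)}n$ and lists $P\log^{O(1)}n$ frequencies. Votes are counted by sorting. By double counting, $|\Lambda|$ is at most twice the length of the longest list, and each value $\ell_f(y)$ costs $O(d)$ once the buckets are known. The total is $k^2\log^{O(1)}n$.
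\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The size of $S$ was bounded above, and Lemma~\ref{lem:hash} constructs it. Part~(b) follows from Lemmas~\ref{lem:detector1} and~\ref{lem:reduction}(b).

For part~(a), it remains to evaluate a $k$-sparse spectrum $\wh z$ with precision $\xi=1/(4BR)$. Fix $p,r,\beta$. Each corresponding sample point has the form $t=n(ju_{p,r}/p+\beta)+\tau$ with $|\tau|\le1$, so
\[
z_t=\sum_{s\ge0}\frac{(2\pi\sqrt{-1}\,\tau)^s}{s!}\sum_f\wh z_f\Big(\frac fn\Big)^s e(f\beta)\,e\Big(\frac{fju_{p,r}}p\Big).
\]
The term of index $s$ has modulus at most $\|\wh z\|_1\pi^s/s!$, so $O(\log(1/\xi))$ terms suffice. For each $s$, we obtain the inner sums for all $j$ by grouping the frequencies modulo $p$ and taking one DFT. An evaluation thus costs $O(dP\log P\log(1/\xi))$. Lemma~\ref{lem:reduction}(a) now gives total time $k^2\log^{O(1)}(nR)$.
\end{proof}

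\section{Sample-Optimal Algorithm for Polynomial Sparsity}\label{sec:optimal}

This section proves Theorem~\ref{thm:optimal}. Implied constants may depend on $\alpha$ and $\eta$. Let $r\ge2$ be an integer depending only on $\eta$, fixed below. Put
\[
Q=\lceil\eps^{-1/(2r)}\rceil,\qquad J=\lceil2r/\alpha\rceil,\qquad L=rJ,\qquad \lambda=\tfrac12\,3^{-L}\eps .
\]
Since $1/\eps\ge n^\alpha$, we have $Q^J\ge n$. Let $p$ be a prime in $[C_2Q^2,2C_2Q^2]$. Because $Q^{2r}\ge1/\eps$, we can choose $C_2$, depending only on $r$ and $L$, so that
\begin{equation}\label{eq:p}
p\ge\max\{64L,\,2Q\},\qquad \Big(\frac{4Q}p\Big)^{2r}\le\lambda,\qquad \Big(\frac Lp\Big)^r\le\frac\lambda{256}.
\end{equation}
Note that $p^r=\Theta(k)$.

\subsection{From $\Z_n$ to $\F_p^L$}

Let $\psi(s)=1-|2s-1|$ on $[0,1]$, and identify $\F_p$ with $\{0,\dots,p-1\}$.

\begin{lemma}\label{lem:window}
For real $\omega$, write $\psi(u/p)\,e(\omega u/p)=\sum_{h\in\F_p}\gamma_\omega(h)\,e(hu/p)$ for $0\le u<p$. Then $\sum_h|\gamma_\omega(h)|\le1$. Moreover, with $D=p\|(\omega-h)/p\|$,
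\[
|\gamma_\omega(h)|\ge\tfrac13\quad\text{if }D\le\tfrac12,\qquad\qquad
|\gamma_\omega(h)|\le D^{-2}\quad\text{if }D>0 .
\]
\end{lemma}
\begin{proof}
The function $\psi(s)e(\omega s)$ vanishes at $0$ and $1$, so it is continuous on $\TT$. Its Fourier coefficient at $h'\in\Z$ has modulus $\frac12\Phi(\frac{\omega-h'}2)$. By~\eqref{eq:Phi}, applied to even and odd $h'$ separately, these moduli sum to $1$. The number $\gamma_\omega(h)$ is the sum of the coefficients with $h'\equiv h\pmod p$. This proves the first claim.

The nearest such $h'$ is at distance $D\le p/2$ from $\omega$. The others contribute at most
\[
2\sum_{j\ge1}\frac{2}{\pi^2(j-\frac12)^2p^2}=\frac2{p^2}.
\]
If $D\le1/2$, then $|\gamma_\omega(h)|\ge\frac12\Phi(\frac14)-2/p^2\ge1/3$. For $D>0$ we get $|\gamma_\omega(h)|\le2/(\pi D)^2+2/p^2\le D^{-2}$.
\end{proof}

Let $b_1,\dots,b_L$ be the numbers $1,Q,\dots,Q^{J-1}$, each repeated $r$ times. For $u\in\F_p^L$ define
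\[
t(u)=\sum_{i=1}^Lb_iu_i\bmod n,\qquad X(u)=x_{t(u)}\prod_{i=1}^L\psi(u_i/p).
\]
Thus one value of $X$ costs one sample of $x$. Write $X(u)=\sum_{h\in\F_p^L}\wh X(h)\,e(\langle h,u\rangle/p)$. For a frequency $f$, put
\[
\omega_{f,i}=\frac{pfb_i}n,\qquad h^f=\big(\operatorname{round}(\omega_{f,i})\bmod p\big)_{i\le L},\qquad \Gamma_f(h)=\prod_{i=1}^L\gamma_{\omega_{f,i}}(h_i).
\]

\begin{lemma}[Embedding]\label{lem:embed}
We have $\|\wh X\|_1\le\|\wh x\|_1$. For every frequency $f$,
\[
|\Gamma_f(h^f)|\ge3^{-L},\qquad |\wh X(h^f)-\Gamma_f(h^f)\,\wh x_f|\le\lambda\|\wh x\|_1,
\]
and $f$ can be computed from $h^f$ in constant time.
\end{lemma}
\begin{proof}
Since $e(ft(u)/n)=\prod_ie(\omega_{f,i}u_i/p)$, we have $\wh X=\sum_f\wh x_f\Gamma_f$. Lemma~\ref{lem:window} gives $\|\Gamma_f\|_1\le1$ and $|\Gamma_f(h^f)|\ge3^{-L}$.

Let $f'\ne f$ and $\theta=(f-f')/n$, so that $\|\theta\|\ge Q^{-J}$. Some $j<J$ has $\|Q^j\theta\|\ge1/(2Q)$. Otherwise each multiplication by $Q$ would multiply $\|\cdot\|$ by exactly $Q$, which would give $\|Q^{J-1}\theta\|\ge1/Q$, a contradiction. For each of the $r$ indices $i$ with $b_i=Q^j$, the distance modulo $p$ from $\omega_{f',i}$ to $h_i^f$ is at least $p/(2Q)-1/2\ge p/(4Q)$. The other factors of $\Gamma_{f'}(h^f)$ have modulus at most $1$. Hence $|\Gamma_{f'}(h^f)|\le(4Q/p)^{2r}\le\lambda$, and summing over $f'$ gives the second displayed bound.

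Finally, $h_i^f/p$ is within $1/(2p)\le1/(4Q)$ of $b_if/n$ in $\TT$. Lemma~\ref{lem:digits} locates $f/n$ to within $1/(4n)$, which determines $f$.
\end{proof}

\subsection{Hashing by polynomial evaluations}

View $h\in\F_p^L$ as the polynomial $h(a)=\sum_ih_ia^{i-1}$. For $\mathbf a\in\F_p^r$ write $h(\mathbf a)=(h(a_1),\dots,h(a_r))$, and similarly for shorter tuples. Two distinct polynomials agree on at most an $L/p$ fraction of $\F_p$, and hence on at most an $(L/p)^j$ fraction of all $j$-tuples.

For $\mathbf a,\mathbf s\in\F_p^r$ let
\[
u(\mathbf a,\mathbf s)=\sum_{j=1}^rs_j\,(1,a_j,\dots,a_j^{L-1})\in\F_p^L,
\]
so that $\langle h,u(\mathbf a,\mathbf s)\rangle=\langle\mathbf s,h(\mathbf a)\rangle$. The sample set is
\[
S=\{t(u(\mathbf a,\mathbf s)):\mathbf a,\mathbf s\in\F_p^r\},\qquad |S|\le p^{2r}=O(k^2).
\]
For each $\mathbf a$, one DFT over $\F_p^r$ computes the buckets
\[
Y_{\mathbf a}(\mathbf v)=p^{-r}\sum_{\mathbf s}X(u(\mathbf a,\mathbf s))\,e(-\langle\mathbf s,\mathbf v\rangle/p)=\sum_{h:\,h(\mathbf a)=\mathbf v}\wh X(h),\qquad\mathbf v\in\F_p^r .
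\]
Take $\kappa=\lambda/4$. Computing the buckets from $y$ in place of $x_S$ changes each by at most $\lambda\rho/4$. Define
\[
\ell_f(y)=\frac1{\Gamma_f(h^f)}\cdot p^{-r}\sum_{\mathbf a}Y_{\mathbf a}(h^f(\mathbf a)).
\]

To find the heavy polynomials we use the following case of Sudan's algorithm.

\begin{lemma}[\cite{Sud97}]\label{lem:sudan}
There is an absolute constant $b\ge2$ with the following property. Given at most $p^2/(16L)$ points of $\F_p^2$, one can list deterministically, in time $O(p^b)$, all polynomials of degree less than $L$ whose graphs contain at least $p/2$ of the points. There are at most $p$ of them.
\end{lemma}
\begin{proof}
By counting coefficients, some nonzero polynomial $E(a,v)$, of degree at most $p/4$ in $a$ and at most $p/(4L)$ in $v$, vanishes on all the points. For each polynomial $h$ in question, $E(a,h(a))$ has degree less than $p/2$ and at least $p/2$ roots. Hence $v-h(a)$ divides $E$. Bivariate polynomials over $\F_p$ can be factored deterministically in time polynomial in $p$ and the degree~\cite{GK85}.
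\end{proof}

Fix $r=\max\{2,\lceil2b/\eta\rceil\}$. The list $\Lambda$ is computed in three steps.
\begin{enumerate}
\item For each pair $\mathbf a',\mathbf v'\in\F_p^{r-1}$, form a point set as follows. For every $a\in\F_p$, include the $\lfloor p/(16L)\rfloor$ points $(a,v)$ with the largest values of $|Y_{(\mathbf a',a)}(\mathbf v',v)|$. Apply Lemma~\ref{lem:sudan} to this set.
\item For each prefix $\mathbf a'$, merge the lists obtained for all $\mathbf v'$. Keep the polynomials that occur for at least half of the prefixes.
\item Apply the decoder of Lemma~\ref{lem:embed} to each of them, and let $\Lambda$ be the resulting set of frequencies.
\end{enumerate}

\begin{lemma}\label{lem:detector2}
This is a detector with tolerance $\lambda/4$ and time $O(k^{2+\eta/2})$.
\end{lemma}
\begin{proof}
For any $h$, the average of $Y_{\mathbf a}(h(\mathbf a))$ over $\mathbf a$ is within $((L/p)^r+\lambda/4)\rho$ of $\wh X(h)$. By Lemma~\ref{lem:embed} and~\eqref{eq:p},
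\[
|\ell_f(y)-\wh x_f|\le3^L\Big(\frac\lambda{256}+\frac\lambda4+\lambda\Big)\rho\le\eps\rho .
\]
This is property~(i).

Now let $|\wh x_f|>\eps\rho$ and $h=h^f$. Lemma~\ref{lem:embed} gives $|\wh X(h)|>\lambda\rho$. By Markov's inequality, at least half of the prefixes $\mathbf a'$ satisfy
\begin{equation}\label{eq:prefix}
\sum_{h'\ne h:\ h'(\mathbf a')=h(\mathbf a')}|\wh X(h')|\le M,\qquad\text{where } M=2(L/p)^{r-1}\rho .
\end{equation}
Fix such a prefix and take $\mathbf v'=h(\mathbf a')$. By Markov's inequality again, for at least half of the $a\in\F_p$, the part of the sum in~\eqref{eq:prefix} with $h'(a)=h(a)$ is at most $2ML/p\le\lambda\rho/4$. For each such $a$, the computed bucket with $v=h(a)$ has modulus greater than $\lambda\rho/2$.

For the same $a$, a bucket with $v\ne h(a)$ can exceed $\lambda\rho/2$ in modulus only if it receives more than $\lambda\rho/4$ of the sum in~\eqref{eq:prefix}. By~\eqref{eq:p}, the number of such buckets is at most
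\[
\frac{4M}{\lambda\rho}\le\frac p{32L}\le\Big\lfloor\frac p{16L}\Big\rfloor-1 .
\]
So $(a,h(a))$ belongs to the point set. This happens for at least $p/2$ values of $a$, and Lemma~\ref{lem:sudan} lists $h$. Therefore $h$ survives Step~2, and $f\in\Lambda$.

The buckets cost $O(p^{2r}\log p)$, and Step~1 costs $O(p^{2r}\log p+p^{2r-2+b})$. Each prefix yields at most $p^r$ polynomials, so Step~2 costs $O(p^{2r}\log p)$ and keeps at most $2p^r$ of them. Each value $\ell_f(y)$ then costs $O(p^r)$. The total is $O(p^{2r+b})=O(k^{2+\eta/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Each of the $O(k^2)$ sample points is computed in constant time. Part~(b) follows from Lemmas~\ref{lem:detector2} and~\ref{lem:reduction}(b).

For part~(a), we evaluate a $k$-sparse spectrum $\wh z$ with precision $\xi=\lambda/(16R)$. Put $\tau_{f,i}=\omega_{f,i}-\operatorname{round}(\omega_{f,i})$. For $u=u(\mathbf a,\mathbf s)$,
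\[
z_{t(u)}=\sum_f\wh z_f\;e\big(\langle\mathbf s,h^f(\mathbf a)\rangle/p\big)\prod_{i=1}^Le(\tau_{f,i}u_i/p).
\]
Since $|\tau_{f,i}u_i/p|\le1/2$, we may replace each factor of the product by its Taylor polynomial of degree $O(\log(1/\xi))$. Expanding gives $O(\log^L(1/\xi))$ terms, each of which is a function of $f$ times a function of $u$. For a fixed term and a fixed $\mathbf a$, we obtain the sums for all $\mathbf s$ by grouping the frequencies according to $h^f(\mathbf a)$ and taking one DFT over $\F_p^r$. An evaluation thus costs $k^2\log^{O(1)}(kR)$. Lemma~\ref{lem:reduction}(a) completes the proof.
\end{proof}

\section{Sample Complexity and Analytic Number Theory}\label{sec:katz}

\subsection{Proof of Theorem~\ref{thm:katz}}

\begin{theorem}[Katz~\cite{Kat89}]\label{thm:katzsum}
Let $s\ge2$ and $\F_{q^s}=\F_q(\zeta)$. Every nontrivial multiplicative character $\chi$ of $\F_{q^s}$ satisfies $|\sum_{a\in\F_q}\chi(\zeta-a)|\le(s-1)\sqrt q$.
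\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:katz}]
Put $B=3/\eps$, $N=Bn$ and $D=\lceil\log(2N)/\log B\rceil=O(\log n/\log k)$. Take a prime $q\in[(BD)^2,2(BD)^2]$, and let $s\ge2$ be the least integer with $q^s>N$. Then $s\le D$ and $q^s=\poly(n)$. By exhaustive search, construct $\F_{q^s}$, a generator $\zeta$ of its multiplicative group, and the points
\[
\theta_a=\frac{\log_\zeta(\zeta-a)}{q^s-1}\in\TT,\qquad a\in\F_q .
\]
For $0<|g|<N$ the character $\zeta^j\mapsto e(gj/(q^s-1))$ is nontrivial. Hence Theorem~\ref{thm:katzsum} gives $|q^{-1}\sum_ae(g\theta_a)|\le1/B$.

By the definition of $\tilde x$, we can write $q^{-1}\sum_a\tilde x(\theta_a)=\sum_{t\in S}\mu_tx_t$, where $|S|\le2q$ and the $\mu_t$ are probability weights that do not depend on $x$. Apply Lemma~\ref{lem:interp} to $x_t=e(\Delta t/n)$ with $\Delta\not\equiv0\pmod n$. Here $c_0=0$. Treating $|g|<N$ and $|g|\ge N$ separately, we obtain
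\[
\Big|\sum_{t\in S}\mu_t\,e(\Delta t/n)\Big|\le\frac1B+\frac1B .
\]
It follows that $\ell_f(y)=\sum_{t\in S}\mu_ty_te(-ft/n)$ has property~(i) of Definition~\ref{def:detector} with $\kappa=1/B$. Let $\Lambda$ consist of all frequencies. One FFT computes all the values $\ell_f(y)$, and one FFT evaluates any spectrum. The theorem follows from Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Alon~\cite{Alo09} proved the following. Let $1/(2\sqrt n)\le\delta<1/4$. If a real $n\times n$ matrix has diagonal entries of absolute value at least $1/2$ and all other entries of absolute value at most $\delta$, then its rank is $\Omega(\delta^{-2}\log n/\log(1/\delta))$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
On input $0$ the algorithm must output $0$. Let $V$ be the common kernel of the $m$ measurements it makes on that input, viewed as functionals of the spectrum. Every $v\in V$ also produces the output $0$, so $\|v\|_\infty\le\|v\|_1/k$.

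By the Hahn--Banach theorem, the functional $v\mapsto v_f$ on $V$ extends to a functional on $\CC^n$ whose coefficient vector $a_f$ has $\|a_f\|_\infty\le1/k$. The rows $e_f-a_f$ annihilate $V$, so they form a matrix of rank at most $m$. Its real part has rank at most $2m$ and is entrywise within $1/k$ of the identity. Apply Alon's bound with $\delta=1/k$.
\end{proof}

\section{Open Problems and Future Direction}

For $5\le k\le\sqrt n$, put $D=\log n/\log k$. The optimal number of samples lies between $\Omega(k^2D)$ and $O(k^2D\min\{D,\log k\})$. It is therefore determined when $k$ is constant or polynomial in $n$, and it remains open in between. By the proof of Proposition~\ref{prop:lower}, a better upper bound would give entrywise approximations to the identity matrix of rank below~\eqref{eq:nnw}.

When $D$ is unbounded but $o(\log k)$, Theorem~\ref{thm:katz} uses fewer samples than Theorem~\ref{thm:main}, and we do not know how to attain its bound in sublinear time. It would also be interesting to construct the set in Theorem~\ref{thm:main} deterministically in $\poly(k,\log n)$ time, and to reach time $k^2\log^{O(1)}n$ with no dependence on the SNR.

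\appendix

\section{Reduction to the $\ell_\infty/\ell_1$ guarantee}\label{sec:reduction}

We prove Lemma~\ref{lem:reduction}. Part~(a) is the usual iterative thresholding argument, and part~(b) follows the pattern of orthogonal matching pursuit~\cite{Tro04}. Put $\sigma=\|\wh x_{-k}\|_1$. The \emph{output vector} of a detector equals $\ell_f(y)$ on $\Lambda$ and zero elsewhere. By Definition~\ref{def:detector}, it is within $\eps\rho$ of the input spectrum in every coordinate.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}(a)]
Let $\rho_j=2\sigma+2^{-j}\|\wh x\|_1$. We maintain a $k$-sparse vector $\wh z^{(j)}$ with $\|\wh x-\wh z^{(j)}\|_1\le\rho_j$, starting from $\wh z^{(0)}=0$.

In round $j$ we have $\|\wh z^{(j)}\|_1\le\|\wh x\|_1+\rho_j\le4R\sigma$. Evaluating $\wh z^{(j)}$ with precision $\kappa/(4R)$ therefore gives the samples of the residual to within $\kappa\sigma\le\kappa\rho_j$. Run the detector on them, and add its output vector to $\wh z^{(j)}$. The result $a$ satisfies $\|a-\wh x\|_\infty\le\eps\rho_j$.

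Let $\wh z^{(j+1)}$ be the restriction of $a$ to the set $U$ of its $k$ largest coordinates. Let $U^*$ be the corresponding set for $\wh x$. Pairing $U^*\setminus U$ with $U\setminus U^*$ shows that $\sum_{f\notin U}|\wh x_f|\le\sigma+2k\eps\rho_j$. Hence
\[
\|\wh x-\wh z^{(j+1)}\|_1\le\sigma+3k\eps\rho_j\le\sigma+\rho_j/2=\rho_{j+1}.
\]

In round $j=\lceil\log R\rceil$ we have $\rho_j\le3\sigma$, so $\|a-\wh x\|_\infty\le\sigma/(4k)$. Output the $3k$ largest coordinates of this vector $a$. They have error at most $\sigma/(4k)$. The $(3k+1)$-st largest modulus in $\wh x$ is at most $\sigma/(2k)$. So every discarded coordinate has $|a_f|\le3\sigma/(4k)$, and hence $|\wh x_f|\le\sigma/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}(b)]
Let $A_{f,f'}$ be the value of $\ell_f$ on the samples of the pure tone $e(f't/n)$. By property~(i), $A$ is entrywise within $\eps$ of the identity. For $|U|\le3k$, the submatrix $A_{U,U}$ is therefore strictly diagonally dominant. Hence there is a unique $\wh z$ supported on $U$ with $\ell_f(x_S-z_S)=0$ for all $f\in U$. Call it the \emph{fit} on $U$.

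Put $\rho=\|\wh x-\wh z\|_1$ and $M_U=\max_{f\notin U}|\wh x_f|$, with $M_U=0$ if $U$ contains all frequencies. Property~(i), applied to the residual, gives
\begin{equation}\label{eq:fit}
|\wh x_f-\wh z_f|\le\eps\rho\qquad\text{for }f\in U .
\end{equation}
Thus $\rho\le3k\eps\rho+kM_U+\sigma$, and so
\begin{equation}\label{eq:rho}
\rho\le2(kM_U+\sigma).
\end{equation}

Start with $U=\emptyset$ and perform $3k$ rounds. In each round, compute the fit and run the detector on the exact samples of the residual. Add to $U$ an index outside $U$ at which the output vector has the largest modulus; add nothing if the output vanishes outside $U$. At the end, return the fit on $U$.

Suppose that $M_U>\sigma/k$ in some round. By~\eqref{eq:rho}, $\eps\rho\le M_U/4$. So an index $f$ is added, and it satisfies $|\wh x_f|\ge M_U/2>\sigma/(2k)$. Fewer than $3k$ coordinates of $\wh x$ exceed $\sigma/(2k)$ in modulus, so this cannot happen in every round. Since $M_U$ never increases, $M_U\le\sigma/k$ at the end. This bounds the error outside $U$. On $U$, inequalities~\eqref{eq:fit} and~\eqref{eq:rho} bound it by $4\eps\sigma\le\sigma/k$.

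We compute $O(k^2)$ entries of $A$ and $O(k)$ values $\ell_f(x_S)$, each in time $O(T)$. In each round, the linear system costs $O(k^3)$, the residual samples cost $O(k|S|)$, and the detector costs $T$. The total is $O(k^2T+k^4)$.
\end{proof}

\end{document}
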